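\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rev}{\mathrm{rev}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}

\title{Domains of attraction for the last terms\\ of a size-biased permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pitman and Tran [\textit{Bernoulli} \textbf{21} (2015) 2484--2512] found a Poisson limit for the values and ranks of the last few terms in the size-biased permutation of $n$ i.i.d.\ positive random variables, assuming that the distribution function $F$ is asymptotic to a power at zero. We solve the limit problem for arbitrary $F$. The ranks converge if and only if the Laplace transform of $F$ has an index of variation in $[0,\infty]$, and convergence of the rank of the last term alone forces this. The value of the last term has exactly three families of non-degenerate limit laws under affine normalization, and we determine their domains of attraction. Under a second-order condition we also find the exact number of ranks for which the Poisson limit holds in total variation. For a gamma distribution of shape $a$ it is $o(n^{2/(a+2)})$.

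\medskip\noindent
\textit{Keywords:} domain of attraction; induced order statistics; Luce model; Mercerian theorem; regular variation; size-biased permutation
\end{abstract}

\section{Introduction}
Draw the terms of a finite positive sequence one at a time without replacement, each remaining term being chosen with probability proportional to its value. The resulting list is the \emph{size-biased permutation} of the sequence. It is known as the Luce model in the theory of choice \cite{luce}, and as successive sampling in statistics \cite{gordon}. Perman, Pitman and Yor \cite{ppy} studied its analogue for the jumps of a subordinator.

Small terms tend to be drawn late, so one may ask how the end of the list compares with the smallest order statistics. Pitman and Tran \cite[Theorem 25]{pt} answered this for $n$ independent and identically distributed (i.i.d.) terms whose distribution function satisfies
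\begin{equation}\label{eq:power}
F(x)\sim \mathrm{const}\cdot x^a\quad\text{as }x\to0,\qquad 0<a<\infty.
\end{equation}
They showed that the last few picks, the smallest few terms, and the permutation matching the two converge jointly, and they described the limit by a Poisson scatter in the plane.

Later work has mostly concerned deterministic weights. For the first $n$ terms of a fixed increasing sequence, Chatterjee, Diaconis and Kim \cite{cdk} gave a necessary and sufficient condition for the labels of the last few picks to converge. In their setting each point probability has a limit, and the question is whether mass escapes to infinity. Gnedin \cite{gnedin} classified the order types of infinite size-biased orders. Limits for the bulk of the permutation are found in \cite{bcd,bd}. For an i.i.d.\ sample the small terms are renewed as $n$ grows, so even the existence of limits is in question.

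Here we remove assumption \eqref{eq:power} and identify all distributions $F$ for which limits exist. Theorem~\ref{thm:ranks} treats the ranks. Regular variation of $F$ at zero is necessary and sufficient for a proper limit, and it is already forced by convergence of the rank of the last pick. The only other limit is a complete escape to infinity. Theorem~\ref{thm:types} treats the values, and is an analogue of the extremal types theorem. Besides the Pitman--Tran laws, the last pick can only have gamma or normal limits. In both theorems the main work lies in the converse. Theorem~\ref{thm:range} lets the number of picks grow with $n$ and locates the point at which the Poisson description fails.

\subsection{Organization}
Section~\ref{sec:index} sets up the exponential representation and defines the index of a distribution. Section~\ref{sec:ranks} classifies the limits of the ranks, and Section~\ref{sec:types} those of the values. Section~\ref{sec:tv} concerns a growing number of picks.

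\subsection{Notation}
Throughout, $F$ is an arbitrary distribution on $(0,\infty)$, $\phi$ is its Laplace transform, and $\psi=\phi^{-1}$. The quantile function is $Q(u)=\inf\{x:F(x)\ge u\}$ for $0<u<1$, and we put $Q(u)=\infty$ for $u\ge1$. The functions $e^{-r}$ and $re^{-r}$ vanish at $r=\infty$. We write $\varepsilon$ for a standard exponential variable, $\gamma_a$ for a gamma variable of shape $a$ and rate $1$, and $\Rightarrow$ for weak convergence.

For a sample of size $n$ from $F$, let $X_n^\uparrow(j)$ be the $j$th smallest term, with ties broken uniformly at random. Arrows denote increasing order statistics of other samples too. Let $X_n^{\rev}[k]$ be the $k$th term from the end of the size-biased permutation, and let $J_{nk}$ be its rank, so that $X_n^{\rev}[k]=X_n^\uparrow(J_{nk})$. The inverse of the permutation $J_n=(J_{nk})$ is $K_n=(K_{nj})$.

\section{Induced order statistics and the index of a distribution}\label{sec:index}
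Let $X_i=Q(U_i)$ and $Y_i=\varepsilon_i/X_i$, where the $U_i$ are uniform on $(0,1)$ and all the $U_i,\varepsilon_i$ are independent. Listing the $X_i$ by increasing values of their \emph{clocks} $Y_i$ gives a size-biased permutation \cite{gordon,ppy,pt}. Since $\P(Y_i>y)=\phi(y)$, the variables $V_i=\phi(Y_i)$ are uniform. Thus $J_{nk}$ is the $U$-rank of the point with the $k$th smallest $V$.

For a generic point $(U,X,Y,V)$, put
\begin{equation}\label{eq:eta}
\eta_v(s)=\psi(v)Q(vs),\qquad A(v)=-\frac{y\phi'(y)}{\phi(y)}\bigg|_{y=\psi(v)}.
\end{equation}
A change of variable gives
\begin{equation}\label{eq:norm}
\int_0^\infty e^{-\eta_v(s)}\,\dd s=1,\qquad
\int_0^\infty\eta_v(s)e^{-\eta_v(s)}\,\dd s=A(v).
\end{equation}
Likewise, with $C(u,v)=\P(U\le u,V\le v)$,
\begin{equation}\label{eq:copula}
\frac{C(vs,v)}{v}=\int_0^se^{-\eta_v(r)}\,\dd r,\qquad
\P(U/v\in\dd s\mid V=v)=\frac{\eta_v(s)e^{-\eta_v(s)}}{A(v)}\,\dd s.
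\end{equation}

\begin{defn}
The distribution $F$ has \emph{index} $a\in[0,\infty]$ if $A(v)\to a$ as $v\to0$.
\end{defn}

For $a<\infty$, each of the following is equivalent to $F$ having index $a$; see \cite[Sections 1.5, 1.7 and 2.4]{bgt}.
\begin{itemize}
\item $\phi$ is regularly varying at infinity with exponent $-a$.
\item $F>0$ on $(0,\infty)$, and $F(sx)/F(x)\to s^a$ as $x\to0$ for every $s>0$.
\item $Q(vs)/Q(v)\to s^{1/a}$ as $v\to0$ for every $s>1$, where $s^{1/0}=\infty$.
\end{itemize}
If $0<a<\infty$, Karamata's relation $\phi(y)\sim\Gamma(a+1)F(1/y)$ gives, locally uniformly in $s$,
\begin{equation}\label{eq:etalimit}
\eta_v(s)\to(\Gamma(a+1)s)^{1/a}\qquad\text{as }v\to0.
\end{equation}
Every distribution supported away from zero has index $\infty$. A distribution with $F(x)=x(1+\frac12\sin\log x)$ near zero has no index.

\subsection{The Poisson permutation}
Let $S_1<S_2<\cdots$ be the points of a unit rate Poisson process, independent of the $\varepsilon_j$. All sample sizes can be realized together by taking
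\begin{equation}\label{eq:coupling}
X_n^\uparrow(j)=Q(S_j/S_{n+1}),\quad\text{with clock }\varepsilon_j/X_n^\uparrow(j),\qquad 1\le j\le n.
\end{equation}
Fix $0<a<\infty$. The points $(S_j,\Gamma(a+1)S_j\varepsilon_j^{-a})$ form a Poisson scatter with intensity
\begin{equation}\label{eq:intensity}
\frac{re^{-r}}{at}\,\dd s\,\dd t=\frac{r^ae^{-r}}{\Gamma(a+1)}\,\dd r\,\dd t,
\qquad r=(\Gamma(a+1)s/t)^{1/a}.
\end{equation}
Their second coordinates $T_1<T_2<\cdots$ are therefore a unit rate Poisson process. Define $J_k$ by requiring that $(S_{J_k},T_k)$ be a point of the scatter. Equivalently, $J_k$ is the label of the $k$th largest of the clocks $\varepsilon_j/S_j^{1/a}$. Let $K$ be the inverse of $J$. These are the limit permutations of \cite[Section 6.2]{pt}. (The factor $1/t$ is missing from the intensity printed there, but the representation of the points is the same.) By \eqref{eq:intensity},
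\begin{equation}\label{eq:typeI}
S_{J_1}^{1/a}\stackrel{d}{=}\Gamma(a+1)^{-1/a}\,\varepsilon^{1/a}\gamma_{a+1},
\end{equation}
with independent factors.

\subsection{Two estimates}
\begin{lem}\label{lem:growth}
Suppose that $F$ has finite index, or that $\liminf_n\P(J_{n1}=1)>0$. Then there are $c,\delta,v_0>0$ such that, for $v\le v_0$,
\begin{equation}\label{eq:growth}
Q(vs)\ge cs^\delta Q(v)\quad(s\ge1),\qquad \eta_v(s)\ge cs^\delta\quad(s\ge2).
\end{equation}
\end{lem}

\begin{proof}
We claim that $Q(Lv)\ge2Q(v)$ for some $L>1$ and all $v$ up to some $v_1\in(0,1)$. This is clear if the index is finite. If the claim fails, then along a subsequence of $n$ there are $L_n\to\infty$ with $Q(L_n/n)<2Q(1/(nL_n))$. For fixed $N$, it follows that $X_n^\uparrow(N)\le2X_n^\uparrow(1)$ with probability tending to one. On this event, $J_{n1}=1$ requires $\varepsilon_j\le2\varepsilon_1$ for all $j\le N$ in \eqref{eq:coupling}. Letting $N\to\infty$ gives $\liminf\P(J_{n1}=1)=0$. This proves the claim.

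Iterating, with $\delta=\log_L2$, gives $Q(vs)\ge\frac12s^\delta Q(v)$ for $v\le vs\le v_1$. If $v\le v_1<vs<1$, then $Q(vs)\ge Q(v_1)\ge\frac12(v_1s)^\delta Q(v)$. If $vs\ge1$ there is nothing to prove. Finally, \eqref{eq:norm} gives $\eta_v(2)\ge\log2$, and $\eta_v(s)=\eta_v(2)Q(vs)/Q(2v)$.
\end{proof}

\begin{lem}\label{lem:infinite}
If $F$ has index $\infty$, then $\P(J_{nk}=j)\to0$ for all $j,k$. Conversely, if $\P(J_{n1}=1)\to0$, then $F$ has index $\infty$.
\end{lem}

\begin{proof}
The density in \eqref{eq:copula} is at most $1/A(v)$. So if $A(v)\to\infty$, then
\[
\frac{C(v,v)}v=\int_0^1\P(U\le v\mid V=vx)\,\dd x\le\int_0^1\min\Bigl(1,\frac1{xA(vx)}\Bigr)\dd x\to0.
\]
The first assertion follows on letting $n\to\infty$ and then $L\to\infty$ in
\[
\P(J_{nk}=j)\le\P(U_n^\uparrow(j)>L/n)+\P(V_n^\uparrow(k)>L/n)+nC(L/n,L/n).
\]
For the converse, \eqref{eq:norm} and Markov's inequality show that the initial interval $\{\eta_v\le2A(v)\}$ has length at least $1/2$. Hence $C(v,v)\ge\frac12ve^{-2A(v)}$. If one point lies in $[0,v]^2$ and all others lie in $(v,1]^2$, then $J_{n1}=1$. With $n=\lfloor1/v\rfloor$ we obtain
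\[
\P(J_{n1}=1)\ge nC(v,v)(1-2v)^{n-1}\ge\bigl(\tfrac12e^{-2}+o(1)\bigr)e^{-2A(v)}.\qedhere
\]
\end{proof}

\section{The Poisson coupling and its converse}\label{sec:ranks}
Convergence of ranks is understood in $\N\cup\{\infty\}$. For example, $J_{n1}$ converges in distribution if $\P(J_{n1}=j)$ has a limit for each $j$, whether or not these limits sum to one.

\begin{thm}\label{thm:ranks}
For any distribution $F$ on $(0,\infty)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $F$ has an index $a\in[0,\infty]$.
\item[(ii)] The finite dimensional distributions of $(J_n,K_n)$ converge.
\item[(iii)] $J_{n1}$ converges in distribution.
\item[(iv)] $K_{n1}$ converges in distribution.
\end{enumerate}
If $a=0$, both $J_n$ and $K_n$ converge to the identity. If $a=\infty$, all their coordinates tend to infinity in probability. If $0<a<\infty$, then
\begin{equation}\label{eq:fdd}
\Bigl(J_n,\ K_n,\ \frac{X_n^\uparrow}{Q(1/n)},\ \frac{X_n^{\rev}}{Q(1/n)}\Bigr)
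\xrightarrow{\,f.d.d.\,}\bigl(J,\ K,\ (S_j^{1/a})_{j\ge1},\ (S_{J_k}^{1/a})_{k\ge1}\bigr).
\end{equation}
\end{thm}

Thus the Pitman--Tran permutations and the identity are the only proper limits. Moreover, a limit law of $J_{n1}$ has either all or none of its mass at infinity. This differs from the deterministic case, where part of the mass can escape \cite{cdk,gnedin}.

\begin{proof}[Proof that (i) implies (ii), with the stated limits]
The case $a=\infty$ is Lemma~\ref{lem:infinite}. Let $a<\infty$, use \eqref{eq:coupling}, and fix $k$. Almost surely, $X_n^\uparrow(j)/X_n^\uparrow(k)\to(S_j/S_k)^{1/a}$ for each $j>k$. By Lemma~\ref{lem:growth}, for all large $n$ and all $k<j\le n$,
\[
\varepsilon_jX_n^\uparrow(k)/X_n^\uparrow(j)\le c^{-1}\varepsilon_j(S_k/S_j)^\delta,
\]
and the right side tends to zero as $j\to\infty$. So these rescaled clocks converge uniformly in $j$. If $a=0$ they tend to zero. Clock $k$ then eventually exceeds all clocks with larger labels, and since $k$ is arbitrary the limit is the identity. If $a>0$, take $k=1$. The limits are distinct, positive, and proportional to $\varepsilon_j/S_j^{1/a}$. Hence each coordinate of $(J_n,K_n)$ eventually equals that of $(J,K)$. Also $X_n^\uparrow(j)/Q(1/n)\to S_j^{1/a}$, which proves \eqref{eq:fdd}.
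\end{proof}

Clearly (ii) implies (iii) and (iv). If the common limit of $\P(J_{n1}=1)=\P(K_{n1}=1)$ is zero, (i) follows from Lemma~\ref{lem:infinite}. In the two remaining implications we may therefore assume \eqref{eq:growth}.

\subsection{A Tauberian lemma}
Condition on the point that is picked last, or on the smallest point. For $0<\theta<1$ this gives
\begin{align}
\E(1-\theta)^{J_{n1}-1}&=n\,\E(1-V-\theta VM)^{n-1},& M&=\frac{U-C(U,V)}V,\label{eq:gfJ}\\
\E(1-\theta)^{K_{n1}-1}&=n\,\E(1-U-\theta UM')^{n-1},& M'&=\frac{V-C(U,V)}U.\label{eq:gfK}
\end{align}
The next lemma applies to $(V,M)$ under (iii), and to $(U,M')$ under (iv).

\begin{lem}\label{lem:tauber}
Let $V$ be uniform, $M\ge0$ and $V(1+M)\le1$. Let $\nu_v$ be the law of $M$ given $V=v$. Suppose that $n\E(1-V-\theta VM)^{n-1}$ converges for each $\theta\in(0,1)$. Then there is a measure $\nu$ with the following property. If $v_i\to0$ and $\nu_{v_ix}\Rightarrow\nu^x$ for almost every $x$ in an interval, then $\nu^x=\nu$ for almost every $x$ in that interval.
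\end{lem}

\begin{proof}
Call the limit $g(\theta)$. Averaging over a Poisson number $n$ with mean $t$ gives $t\E e^{-tV(1+\theta M)}\to g(\theta)$ as $t\to\infty$. Let $\omega_v$ be $1/v$ times the law of $(V/v,VM/v)$. Its Laplace transform at $(r,r\theta)$ tends to $g(\theta)/r$ as $v\to0$. Its first marginal is bounded by Lebesgue measure, so the $\omega_v$ are vaguely relatively compact and their transforms pass to vague limits. A Laplace transform is determined by its values on an open set. Hence $\omega_v$ converges vaguely.

For continuous $f$ with compact support in $[0,\infty)$, integrate $\mathbf 1(0<x\le1)f(z/x)$ against $\omega_v(\dd x,\dd z)$. This shows that $\int_0^1\nu_{vx}(f)\,\dd x\to\nu(f)$ for some measure $\nu$. Rescaling $v$ gives
\[
\int_{x_1}^{x_2}\nu_{vx}(f)\,\dd x\to(x_2-x_1)\nu(f),\qquad 0<x_1<x_2.
\]
Now apply bounded convergence to a countable determining family of functions $f$.
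\end{proof}

\subsection{The rank of the last pick}
The idea is that the conditional density of $M$ at zero records $1/A$.

\begin{proof}[Proof that (iii) implies (i)]
By \eqref{eq:norm} and \eqref{eq:growth}, $A$ is bounded near zero. It is also continuous, so its limit points at zero form an interval. It suffices to show that at most one of them is positive.

Suppose $v_i\to0$ and $A(v_i)\to\alpha>0$. By Helly's theorem we may assume that $\eta_{v_i}\to\eta$ almost everywhere, with $\eta:(0,\infty)\to[0,\infty]$ non-decreasing. By \eqref{eq:growth},
\[
\frac{\phi(y\psi(v_i))}{v_i}=\int_0^\infty e^{-y\eta_{v_i}(s)}\,\dd s\to\Phi(y):=\int_0^\infty e^{-y\eta(s)}\,\dd s
\]
locally uniformly in $y>0$, together with first derivatives. Here $\Phi(1)=1$ and $-\Phi'(1)=\alpha>0$. Thus $\Phi'<0$ everywhere. Put $\alpha(y)=-y\Phi'(y)/\Phi(y)$.

Fix $y>0$ and let $x=\Phi(y)$. Then $\psi(v_ix)/\psi(v_i)\to y$, $A(v_ix)\to\alpha(y)$, and $\eta_{v_ix}(s)\to y\eta(xs)$ almost everywhere. Given $V=v$, we have $M=\int_0^{U/v}(1-e^{-\eta_v})$ by \eqref{eq:copula}. Scheff\'e's lemma now shows that $\nu_{v_ix}\Rightarrow\nu^x$, where $\nu^x$ is the image of the probability measure
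\[
\frac{y\eta(xs)e^{-y\eta(xs)}}{\alpha(y)}\,\dd s
\qquad\text{under the map}\qquad s\mapsto z(s)=\int_0^s\bigl(1-e^{-y\eta(xr)}\bigr)\dd r.
\]
This map is an increasing bijection from the interior of $\{s:\eta(xs)>0\}$ onto $(0,\infty)$. So the density of $\nu^x$ at $z(s)$ is
\begin{equation}\label{eq:density}
\frac{h(y\eta(xs))}{\alpha(y)},\qquad\text{where }h(r)=\frac r{e^r-1},\quad h(0)=1,\quad h(\infty)=0.
\end{equation}
This density is non-increasing. Its limit at zero is $h(y\eta_*)/\alpha(y)$, where $\eta_*<\infty$ is the essential infimum of the positive values of $\eta$.

By Lemma~\ref{lem:tauber}, $\nu^x=\nu$ for almost every $y$. Hence $\nu$ has a non-increasing density with a finite positive limit at zero, say $1/a$. The number $a$ does not depend on the sequence $(v_i)$. By continuity,
\begin{equation}\label{eq:ode}
-\frac{y\Phi'(y)}{\Phi(y)}=a\,h(y\eta_*)\qquad\text{for all }y>0.
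\end{equation}
Suppose $\eta_*>0$. Then \eqref{eq:ode} gives $\Phi(y)=\mathrm{const}\cdot(1-e^{-y\eta_*})^{-a}$. Expanding this and using uniqueness of Laplace transforms, we see that $\eta$ is a step function taking the values $0,\eta_*,2\eta_*,\ldots$ on successive intervals of positive length. So \eqref{eq:density} is a step function too. The ratio of its second height to its first is
\[
h(2y\eta_*)/h(y\eta_*)=2/(e^{y\eta_*}+1).
\]
This is strictly decreasing in $y$, which contradicts $\nu^x=\nu$. Therefore $\eta_*=0$, and \eqref{eq:ode} at $y=1$ gives $\alpha=a$.
\end{proof}

\subsection{The position of the smallest term}
\begin{proof}[Proof that (iv) implies (i)]
Given $U=u$, we have
\[
M'=\int_1^\infty\exp\{-\varepsilon Q(us)/Q(u)\}\,\dd s.
\]
Let $v_i\to0$. The functions $Q(v_ix')/Q(v_ix)$ are monotone in each variable. So along a subsequence they converge, for almost all pairs $0<x<x'$, to some $q(x,x')\in[1,\infty]$. By \eqref{eq:growth} and Lemma~\ref{lem:tauber}, for almost every $x$ the variable $\tau_x(\varepsilon)$ has a fixed law $\nu$, where
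\[
\tau_x(t)=\int_1^\infty e^{-tq(x,xs)}\,\dd s,\qquad t>0.
\]
The function $\tau_x$ is continuous and non-increasing, so it is determined by $\nu$. By uniqueness of Laplace transforms, it in turn determines the monotone function $s\mapsto q(x,xs)$ almost everywhere. Thus $q(x,xs)=\bar q(s)$ almost everywhere, for a non-decreasing right-continuous function $\bar q$ that depends only on $\nu$.

We have $q(x,x'')=q(x,x')q(x',x'')$ for almost all $x<x'<x''$. By right continuity, $\bar q(ss')=\bar q(s)\bar q(s')$ for all $s,s'>1$. Hence $\bar q(s)=s^{b}$ for some $b\in[0,\infty]$, and $b>0$ by \eqref{eq:growth}. Approximate the interval $[1,s]$ from inside and outside by intervals $[x,x']$ at which convergence holds. This gives $Q(v_is)/Q(v_i)\to s^b$ along the subsequence. Since $b$ does not depend on $(v_i)$, $F$ has index $1/b$. This completes the proof of Theorem~\ref{thm:ranks}.
\end{proof}

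\subsection{A single comparison}
Smid and Stam \cite{ss} characterized regular variation by convergence in distribution of quotients of extreme order statistics. In our setting one expectation is enough, and it is the probability of an event concerning the permutation. The proof adapts the maximum principle familiar from the Choquet--Deny theorem.

\begin{prop}\label{prop:bit}
Fix $i<j$, and let $p_n=\P(K_{ni}>K_{nj})$ be the probability that the $i$th smallest term is picked before the $j$th smallest. Then $p_n$ converges to a limit $p<1/2$ if and only if $F$ has a finite index $a$. In this case $p=\E(1+W^{-1/a})^{-1}$, where $W$ is $\operatorname{beta}(i,j-i)$.
\end{prop}

\begin{proof}
Comparing the two clocks gives
\[
p_n=\E R(U_n^\uparrow(j)),\qquad R(u)=\E\frac{Q(uW)}{Q(uW)+Q(u)}.
\]
This proves sufficiency and the formula for $p$. Conversely, let $p_n\to p<1/2$. Averaging over a Poisson number $n$ gives $t^j\int_0^1u^{j-1}e^{-tu}R(u)\,\dd u\to(j-1)!\,p$. By the continuity theorem for Laplace transforms,
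\begin{equation}\label{eq:Ravg}
\int_{x_1}^{x_2}R(vx)\,\dd x\to p\,(x_2-x_1)\qquad\text{as }v\to0,\quad 0<x_1<x_2.
\end{equation}
For $s<1$ and $u\in[vs,v]$ we have $R(u)\ge\frac12\P(W>s)Q(vs^2)/Q(v)$. So if $p=0$, the index is zero.

Let $p>0$, and choose $s<1$ with $\P(W>s^2)<p$. Then $R(u)\le p/2+Q(us^2)/Q(u)$. For small $v$, \eqref{eq:Ravg} provides $u\in[v,v/s]$ with $R(u)\ge3p/4$. Hence $Q(vs)/Q(v)\ge p/4$. The monotone functions $\ell_v(t)=\log(Q(ve^t)/Q(v))$ are therefore locally bounded as $v\to0$. Put $D=-\log W$ and $\chi(z)=1/(1+e^z)$. By \eqref{eq:Ravg}, every subsequential limit $\ell$ satisfies
\begin{equation}\label{eq:harmonic}
\E\chi(\ell(t)-\ell(t-D))=p
\end{equation}
for almost every $t$. The function $\E\chi(z-\ell(t-D))$ is continuous in $(z,t)$, because $D$ has a density, and it is strictly decreasing in $z$. So $\ell(t-)=\ell(t+)$ for every $t$. Thus $\ell$ is continuous, it is a pointwise limit, and \eqref{eq:harmonic} holds for all $t$.

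Fix $\tau>0$, and take the limit along a sequence attaining $\Delta=\limsup_{v\to0}\ell_v(\tau)$. Then $\ell(t+\tau)-\ell(t)\le\Delta$ for all $t$, with equality at $t=0$. Consequently $\ell(\tau)-\ell(\tau-D)\ge\ell(0)-\ell(-D)$. By \eqref{eq:harmonic} at $0$ and $\tau$, equality holds almost surely. So $\ell(t)-t\Delta/\tau$ is periodic on $(-\infty,0]$. Evaluate \eqref{eq:harmonic} at a maximum and at a minimum of this periodic function to get $\E\chi(D\Delta/\tau)=p$. This equation has a unique solution $\Delta/\tau=1/a\in(0,\infty)$. The same argument applies to the lower limit. Hence $\ell_v(\tau)\to\tau/a$, and $F$ has index $a$.
\end{proof}

\section{Limit laws of the last pick}\label{sec:types}
Let $X_y$ have the tilted law $e^{-xy}F(\dd x)/\phi(y)$, with mean $\mu(y)$ and variance $\sigma^2(y)$. Write $F_v$ for this law when $y=\psi(v)$. It is the law of $X$ given $V\le v$, and it increases stochastically with $v$. Let $x_0$ be the left endpoint of the support of $F$. Then $X_y\to x_0$ in probability and $\mu(y)\to x_0$ as $y\to\infty$. We assume in this section that $F$ is not a point mass.

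\begin{thm}\label{thm:types}
There exist $b_n>0$ and $c_n$ such that $(X_n^{\rev}[1]-c_n)/b_n$ has a non-degenerate limit in distribution if and only if one of the following mutually exclusive conditions holds. The limits are given up to location and scale.
\begin{enumerate}
\item[I.] $F$ has index $a\in(0,\infty)$. The limit is $\varepsilon^{1/a}\gamma_{a+1}$, with independent factors.
\item[II.] $x_0>0$, and $F(x_0+\cdot)$ is regularly varying at zero with exponent $a\in(0,\infty)$. The limit is $\gamma_a$.
\item[III.] $(1/\sigma)'(y)\to0$ as $y\to\infty$. The limit is normal.
\end{enumerate}
In each case the last $k$ picks converge jointly under the same normalization, for every $k$. The joint limit is given by \eqref{eq:fdd} in case I, and has i.i.d.\ coordinates in cases II and III.
\end{thm}

\begin{ex}
The uniform distribution on $(0,1)$ is in case I, and that on $(1,2)$ is in case II. For an inverse Gaussian distribution, $1/\sigma(y)$ is proportional to $(y+\mathrm{const})^{3/4}$, so case III applies.
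\end{ex}

\subsection{Limits of exponential families}
Balkema, Kl\"uppelberg and Resnick \cite{bkr,bkr2} showed that limit laws of exponential families are normal or gamma, and studied their domains of attraction. The gamma limit of $F_v$ also appears in duration analysis, as the law of frailty among survivors \cite{av}. The lemma below is a form of the result of \cite{bkr,bkr2}, and we include a proof of the version we need. It does not by itself give Theorem~\ref{thm:types}, since the law of the last pick is a mixture of the $F_v$.

We shall use the following observation twice.
\begin{equation}\label{eq:tilt}
\begin{gathered}
\text{If $(P_n)$ and $(P_n')$ are tight, $\dd P_n'/\dd P_n=k_ne^{-t_nz}$, and $t_n\to0$,}\\
\text{then the total variation distance between $P_n$ and $P_n'$ tends to zero.}
\end{gathered}
\end{equation}
Indeed, comparing the masses of a large compact interval shows that $k_n\to1$.

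\begin{lem}[Balkema--Kl\"uppelberg--Resnick]\label{lem:bkr}
Some normalization $(X_y-c_y)/b_y$ has a non-degenerate limit as $y\to\infty$ if and only if $(1/\sigma)'(y)\to\beta$ for some $\beta\in[0,\infty)$. In that case $(X_y-\mu(y))/\sigma(y)$ converges to a standardized $\gamma_{1/\beta^2}$ if $\beta>0$, and to a standard normal if $\beta=0$. The moment generating functions converge near zero.
\end{lem}

\begin{proof}
Suppose $(1/\sigma)'\to\beta$. The function $k_y(t)=\log\E e^{-t(X_y-\mu(y))/\sigma(y)}$ satisfies $k_y(0)=k_y'(0)=0$ and, uniformly for small $|t|$,
\[
k_y''(t)=\frac{\sigma^2(y+t/\sigma(y))}{\sigma^2(y)}\to(1+\beta t)^{-2}.
\]
This gives the stated limits.

Conversely, let $(X_y-c_y)/b_y\Rightarrow Z$, non-degenerate. Then $b_y\to0$ and $c_y\to x_0$. Also $F$ has no atom at $x_0$, since otherwise $\P(X_y=x_0)\to1$. Choose a continuous function $0\le f\le1$ supported in some $[-L,L]$, and a number $p$, such that $\max_z\P(Z=z)<p<\E f(Z)$. For $t\ge-yb_y$, let $P_{y,t}$ be the law of $(X_{y+t/b_y}-c_y)/b_y$. It is proportional to $e^{-tz}P_{y,0}(\dd z)$.

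If $y\to\infty$ while $y+t/b_y$ stays bounded, then $P_{y,t}(f)\to0$. So for large $y$ the equation $P_{y,t}(f)=p$ has a root $t_y$ of least modulus, with $|t_y|\le yb_y$, and $y+t_y/b_y\to\infty$. Thus $P_{y,t_y}$ is an affine image of a law converging to that of $Z$. It gives mass at least $p$ to $[-L,L]$, and $p$ exceeds every atom of $Z$. The coefficients of the affine maps are therefore bounded, and the $P_{y,t_y}$ are tight. By \eqref{eq:tilt}, $|t_y|$ eventually exceeds some $t_0>0$. Hence $P_{y,\pm t_0}(f)\ge p$, which gives
\[
\int e^{\mp t_0z}P_{y,0}(\dd z)\le e^{t_0L}/p.
\]
So all moments converge. In particular the skewness of $X_y$, which equals $2(1/\sigma)'(y)$, converges. Its limit is non-negative because $1/\sigma>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:types}}
\begin{proof}[Sufficiency]
Case I follows from \eqref{eq:typeI} and \eqref{eq:fdd}. In cases I and II, the monotone density theorem applied to the Laplace transform of $X-x_0$ gives $y^k\E(X_y-x_0)^k\to\E\gamma_a^k$. Computing the skewness, we get $(1/\sigma)'\to a^{-1/2}$. So the three cases are exclusive, and Lemma~\ref{lem:bkr} applies in cases II and III.

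In these two cases $\mu/\sigma\to\infty$. In case II this is because $x_0>0$, and in case III because the limit is unbounded below. For small fixed $t$,
\[
\log\phi(y+t/\sigma)-\log\phi(y)=-t\mu/\sigma+O(1).
\]
Evaluate $\mu$ and $\sigma$ at $\psi(1/n)$. It follows that $t_n(x)=\sigma\,(\psi(x/n)-\psi(1/n))\to0$, locally uniformly in $x>0$. Given $V=x/n$, the law of $(X-\mu)/\sigma$ has density proportional to $(1+z\sigma/\mu)e^{-t_n(x)z}$ with respect to the standardized $F_{1/n}$. By convergence of the moment generating functions, it has the limit in Lemma~\ref{lem:bkr}. Finally, the picks are independent given the $V_i$, and $nV_n^\uparrow(k)$ is tight in $(0,\infty)$ for each $k$.
\end{proof}

\begin{proof}[Necessity]
Write $Z_n=X_n^{\rev}[1]$, and suppose that $(Z_n-c_n)/b_n\Rightarrow Z$, non-degenerate. Conditioning on $V_m^\uparrow(2)$ gives
\begin{equation}\label{eq:mix}
\P(Z_m\in\cdot)=\int_0^1m(m-1)v(1-v)^{m-2}F_v(\cdot)\,\dd v.
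\end{equation}
If $m/n\to r\in(0,\infty)$, the mixing density of $x=nv$ tends in $L^1$ to $r^2xe^{-rx}$. Let $H_{n,x}$ be the image of $F_{x/n}$ under $z\mapsto(z-c_n)/b_n$. By \eqref{eq:mix} and stochastic monotonicity, $(H_{n,x})_n$ is tight for each $x>0$.

Put $\kappa_n=c_n/b_n$. This sequence is bounded below because $Z_n>0$. By \eqref{eq:mix} with $r=1$ and the convergence of types theorem,
\begin{equation}\label{eq:slow}
\kappa_m=(1+o(1))\kappa_n+o(1)\qquad\text{whenever }n\to\infty,\ m/n\to1.
\end{equation}

\smallskip\noindent\emph{Step 1: the case $\kappa_n\to\infty$.}
Fix $x<x'$ and put $\Delta_n=\psi(x/n)-\psi(x'/n)>0$. By tightness of $H_{n,x'}$,
\[
\frac x{x'}=\int e^{-z\Delta_n}F_{x'/n}(\dd z)\le o(1)+e^{-c_n\Delta_n/2}.
\]
So $c_n\Delta_n$ is bounded and $b_n\Delta_n\to0$. By \eqref{eq:tilt}, the distance between $H_{n,x}$ and $H_{n,x'}$ tends to zero. By \eqref{eq:mix}, each $H_{n,x}$ then converges to the law of $Z$. Monotonicity makes this uniform in $x\in[1,2]$. Thus $F_v$, normalized with $n=\lceil1/v\rceil$, converges as $v\to0$.

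Lemma~\ref{lem:bkr} gives $(1/\sigma)'\to\beta$, and convergence of types gives $\mu/\sigma\to\infty$. If $\beta=0$ we are in case III. Otherwise let $a=\beta^{-2}$. Then $\sigma^2(y)\sim a/y^2$ and $\mu(y)-x_0=\int_y^\infty\sigma^2\sim a/y$. So the law of $X-x_0$ has index $a$. Since $(\mu-x_0)/\sigma$ is bounded, $x_0>0$, and we are in case II.

\smallskip\noindent\emph{Step 2: finite limit points.}
From now on suppose $\kappa_n\not\to\infty$. Then $Z$ is bounded below. Adding a constant multiple of $b_n$ to $c_n$, we may assume that its support has left endpoint zero. All limit points of $\kappa_n$ are then non-negative. Consider any subsequence along which $\kappa_n\to\kappa<\infty$.

Let $\Lambda_{n,x}$ be the image of $xF_{x/n}$ under $z\mapsto z/b_n$. Then
\[
\Lambda_{n,x}(\dd z)=e^{-z\Psi_n(x)}\Lambda_{n,1}(\dd z),\qquad\Psi_n(x)=b_n\bigl(\psi(x/n)-\psi(1/n)\bigr).
\]
These measures are tight for each $x$. They increase with $x$ and have total mass $x$, so they are Lipschitz in $x$ in total variation. Along a further subsequence, $\Lambda_{n,x}\Rightarrow\Lambda_x$ on $[0,\infty)$ for all $x>0$. Passing to the limit in the relation between them gives, for $x'>0$ and $y\ge0$,
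\begin{equation}\label{eq:family}
e^{-zy}\Lambda_{x'}(\dd z)=\Lambda_x(\dd z),\qquad\text{where }x=\int e^{-zy}\Lambda_{x'}(\dd z).
\end{equation}
By \eqref{eq:mix}, if $m/n\to r$ then the law of $Z_m/b_n$ converges to
\begin{equation}\label{eq:Lr}
\mathcal L_r=\int_0^\infty r^2e^{-rx}\Lambda_x\,\dd x.
\end{equation}
All the $\mathcal L_r$ have the same null sets. So they are non-degenerate and have left endpoint $\kappa$. By convergence of types, $\mathcal L_r$ is the law of $\kappa+b(r)Z$ for some continuous $b(r)>0$, and
\begin{equation}\label{eq:flow}
b_m/b_n\to b(r),\qquad\kappa_m\to\kappa/b(r).
\end{equation}

In particular $p=\mathcal L_r\{0\}<1$ does not depend on $r$. Inverting \eqref{eq:Lr} gives $\Lambda_x\{0\}=px$. But \eqref{eq:family} with $y=1$ gives $\Lambda_x\{0\}=\Lambda_{x'}\{0\}$ for some $x<x'$. Hence $p=0$. The mass $x$ in \eqref{eq:family} therefore ranges over all of $(0,x']$, and
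\[
\Lambda_x(\dd z)=e^{-z\Psi(x)}\Lambda_1(\dd z),\qquad x>0,
\]
where the strictly decreasing function $\Psi$ is the inverse of the Laplace transform of $\Lambda_1$. Moreover $\Psi_n\to\Psi$ locally uniformly on $(0,1)$. The measure $\Lambda_1$ is non-degenerate, since it has the same null sets as $\mathcal L_1$. So $\Lambda_x/x$ is strictly stochastically increasing in $x$, and $\mathcal L_r$ is strictly stochastically decreasing in $r$. Thus $b(r)$ is strictly decreasing, with $b(1)=1$.

\smallskip\noindent\emph{Step 3: $\kappa_n\to0$.}
Suppose $\kappa\in(0,\infty)$ is a limit point. By \eqref{eq:flow}, so is a larger number $\kappa/b(2)$. Choose $\kappa<u<u'<\kappa/b(2)$. There are arbitrarily large pairs $n<n'$ such that
\[
\kappa_n\ge u',\qquad\kappa_m<u'\ \text{ for }n<m\le n',\qquad\kappa_{n'}\le u.
\]
By \eqref{eq:slow}, $\kappa_n\to u'$ and $\liminf n'/n>1$ along these pairs. Apply Step 2 to the left endpoints $n$, with $r>1$ close to one. Along a further subsequence, $\kappa_{\lfloor rn\rfloor}$ has a limit larger than $u'$, which is a contradiction. So the only possible limit points are $0$ and $\infty$. By \eqref{eq:slow} they cannot both occur, and therefore $\kappa_n\to0$.

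\smallskip\noindent\emph{Step 4: regular variation.}
Take any subsequential limit as in Step 2, now with $\kappa=0$. Then
\[
\frac{\dd\mathcal L_r}{\dd\Lambda_1}(z)=\int_0^\infty r^2e^{-rx}e^{-z\Psi(x)}\,\dd x\to r\qquad\text{as }z\downarrow0.
\]
To justify this, choose $z_1>0$ with $p_1=\Lambda_1[z_1,\infty)>0$, and note that $e^{-z\Psi(x)}\le\max(1,x/p_1)$ for $z\le z_1$. It follows that
\[
\P(Z\le z/b(r))\big/\P(Z\le z)\to r\qquad\text{as }z\downarrow0.
\]
The numbers $b(r)$ fill an interval. By the characterization theorem \cite[Theorem 1.4.1]{bgt}, the distribution function of $Z$ is regularly varying at zero, with an exponent $a$ such that $b(r)^{-a}=r$. So $0<a<\infty$, and $a$ depends only on $Z$.

Hence $\mathcal L_r$ is the law of $r^{-1/a}Z$ for every subsequence. By \eqref{eq:Lr}, the measures $\Lambda_x$ and the function $\Psi$ are also the same for every subsequence. The limits in Step 2 therefore hold along the full sequence, and $b_n$ is regularly varying with exponent $-1/a$. Put $w_n=b_n\psi(1/n)$. For $m\in\{2n,2n+1\}$,
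\[
w_m=\frac{b_m}{b_n}\bigl(w_n+\Psi_n(n/m)\bigr)=\bigl(2^{-1/a}+o(1)\bigr)\bigl(w_n+\Psi(1/2)+o(1)\bigr).
\]
This recursion is contracting, so $w_n\to\Psi(1/2)/(2^{1/a}-1)\in(0,\infty)$. The monotone function $\psi$ is thus regularly varying at zero with exponent $-1/a$. Its inverse $\phi$ has exponent $-a$, and we are in case I.
\end{proof}

\section{Total variation for a growing number of picks}\label{sec:tv}
Fix $0<a<\infty$ and the corresponding Poisson permutation $J$. Let $d_n(m)$ be the total variation distance between the laws of $(J_{n1},\ldots,J_{nm})$ and $(J_1,\ldots,J_m)$. We first find the largest range of $m$ that any distribution can achieve.

\begin{prop}\label{prop:power}
For every $F$ we have $d_n(m)\ge\P(\max_{k\le m}J_k>n)$, with equality when $F(x)=x^a$ on $(0,1)$. If $m\sim\theta\,\Gamma(a+1)\,n/(\log n)^a$, this probability tends to $0$ for $0<\theta<1$, and to $1$ for $\theta>1$.
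\end{prop}

\begin{proof}
The inequality holds because $J_{nk}\le n$. If $F(x)=x^a$, the terms in \eqref{eq:coupling} are proportional to $S_1^{1/a},\ldots,S_n^{1/a}$. The two vectors then agree unless $\max_{k\le m}J_k>n$. This event occurs when the scatter has a point in $(S_n,\infty)\times(0,T_m]$. The number of points in $(n',\infty)\times(0,m']$ is Poisson with mean
\begin{equation}\label{eq:I}
I(n',m')=\int_{n'}^\infty\exp\{-(\Gamma(a+1)s/m')^{1/a}\}\,\dd s.
\end{equation}
For $n'\sim n$ and $m'\sim m$, this mean is $n^{1-\theta^{-1/a}+o(1)}$. Since $S_n/n\to1$ and $T_m/m\to1$, the result follows.
\end{proof}

For other distributions the range depends on how quickly $Q$ approaches a power. We use the standard second-order condition of extreme value theory. It asks that, for every $s>0$,
\begin{equation}\label{eq:second}
\frac{e_v(s)}{B(v)}\to g_\rho(s):=\frac{s^\rho-1}\rho\quad\text{as }v\to0,
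\qquad\text{where }e_v(s)=\log\frac{Q(vs)}{s^{1/a}Q(v)}.
\end{equation}
Here $\rho\ge0$, $g_0=\log$, and $B$ is measurable, of constant sign, and tends to zero. Then $F$ has index $a$. By \cite[Theorems B.2.1 and B.2.18]{hf}, $|B|$ is regularly varying at zero with exponent $\rho$, and for some $v_0>0$,
\begin{equation}\label{eq:potter}
|e_v(s)|\le\mathrm{const}\cdot|B(v)|\max(s^{\rho+1},s^{-1/4})\qquad\text{when }v,vs\le v_0.
\end{equation}

\begin{thm}\label{thm:range}
Assume \eqref{eq:second}, and let $1\le m=m_n=o(n)$. Then
\[
d_n(m)\to0\quad\text{if and only if}\quad mB(m/n)^2\to0.
\]
If $mB(m/n)^2\to\infty$, then $d_n(m)\to1$.
\end{thm}

The restriction $m=o(n)$ loses nothing, by Proposition~\ref{prop:power}. The upper bound uses Hellinger distance, as is customary for extreme order statistics \cite{reiss}. The lower bound must use ranks alone. We obtain it from a count that is used to estimate tail dependence \cite{dh}.

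\begin{proof}[Proof of the upper bound]
Suppose $mB(m/n)^2\to0$. Bounded $m$ is covered by Theorem~\ref{thm:ranks}, so by passing to subsequences we may assume $m\to\infty$. Let $F^0(x)=x^a$ on $(0,1)$. For $F^0$, the distance $d_n(m)$ is at most
\[
\P(S_n<n/2)+\P(T_m>2m)+I(n/2,2m).
\]
This tends to zero, since by \eqref{eq:I} the last term is $O(m(m/n)^N)$ for every $N$. It remains to compare samples from $F$ and $F^0$.

Let $v=2m/(\Gamma(a+1)n)$. Rescale the terms so that the point with $U=vs$ has weight $q(s)=Q(vs)/Q(v)$ under $F$, and $q^0(s)=s^{1/a}$ under $F^0$. With the corresponding clocks $Y_i$, record only the pairs $(U_i,\max(Y_i,1))$. They determine $J_{n1},\ldots,J_{nm}$ whenever at least $m$ clocks exceed $1$. Under $F^0$ the number of such clocks is binomial with mean asymptotic to $2m$, so this event has probability tending to one.

Let $P_w$ be the law of $\max(\varepsilon/w,1)$. Its Fisher information for the parameter $\log w$ is $e^{-w}+w^2/(e^w-1)=O(e^{-w/2})$. Write $H$ for the $L^2$ distance between square roots of densities. Integrating in $\log w$ gives the first bound below, and comparing the atoms at $1$ gives the second:
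\[
H^2(P_w,P_{w'})\le\mathrm{const}\cdot\log^2(w/w')\,e^{-\min(w,w')/2},\qquad
H^2(P_w,P_{w'})\le2e^{-\min(w,w')}.
\]
By subadditivity of $H^2$ over products, the squared distance between the two recorded samples is at most
\[
nv\int_0^{1/v}H^2(P_{q(s)},P_{q^0(s)})\,\dd s.
\]
Use the first bound and \eqref{eq:potter} for $s\le v_0/v$, and the second bound for larger $s$. By \eqref{eq:growth}, the first part of the integral is $O(B(v)^2)$, and the second is smaller than every power of $v$. The total is $O(mB(m/n)^2)$. Since total variation distance is at most $H$, we conclude that $d_n(m)\to0$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Now put $v=m/n$ and $\lambda(v)=C(v,v)/v$. Let
\[
N_n=\#\{k\le m:J_{nk}\le m\},\qquad N=\#\{k\le m:J_k\le m\}.
\]
We claim that
\begin{equation}\label{eq:count}
\|N_n-m\lambda(v)\|_2\le3\sqrt m,\qquad\E N_n=m\lambda(v)+o(\sqrt m),
\end{equation}
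the second relation holding whenever $m\to\infty$ and $v\to0$.

The set of the $m$ points with smallest $U$ differs from $\{i:U_i\le v\}$ in exactly $|\#\{i:U_i\le v\}-m|$ points, and likewise for $V$. The counts $\#\{U_i\le v\}$, $\#\{V_i\le v\}$ and $\#\{U_i\le v,V_i\le v\}$ are binomial, with means $m$, $m$ and $m\lambda(v)\le m$. This proves the first relation.

For the second, let $L_v(s,t)=C(vs,vt)/v$. Comparing one point with the other $n-1$ gives
\[
\E N_n=m\,\E L_v(\xi,\zeta),\qquad\xi=U_{n-1}^\uparrow(m)/v,\quad\zeta=V_{n-1}^\uparrow(m)/v.
\]
Both $\xi$ and $\zeta$ have mean $1$ and variance at most $1/m$. The partial derivatives of the Lipschitz function $L_v$ are $e^{-\eta_{vt}(s/t)}$ and $\P(U\le vs\mid V=vt)$. They lie in $[0,1]$, and by \eqref{eq:copula} and \eqref{eq:etalimit} they have limits as $(v,s,t)\to(0,1,1)$. Thus $L_v(\xi,\zeta)-L_v(1,1)$ is a linear term of mean zero plus an error. The error is $|\xi-1|+|\zeta-1|$ times a bounded variable that tends to zero in probability. By the Cauchy--Schwarz inequality its mean is $o(m^{-1/2})$, which proves \eqref{eq:count}.

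Write $\eta(s)=(\Gamma(a+1)s)^{1/a}$ and $\lambda_0=\int_0^1e^{-\eta}=\lim_{v\to0}\lambda(v)$. For fixed $m$, Theorem~\ref{thm:ranks} gives $N_n\Rightarrow N$. Applying \eqref{eq:count} with $n$ sufficiently large in terms of $m$, we get
\begin{equation}\label{eq:countlimit}
\|N-m\lambda_0\|_2\le3\sqrt m,\qquad\E N=m\lambda_0+o(\sqrt m).
\end{equation}

Next we estimate $\lambda(v)-\lambda_0$. By \eqref{eq:etalimit}, $\log(\eta_v/\eta)=e_v+t_v$ for constants $t_v\to0$. The mean value theorem gives, on $(0,v_0/v)$,
\begin{equation}\label{eq:mvt}
e^{-\eta}-e^{-\eta_v}=(e_v+t_v)\,w_v,
\end{equation}
where $w_v\to w:=\eta e^{-\eta}$ pointwise. By \eqref{eq:growth}, $0\le w_v(s)\le\mathrm{const}\cdot e^{-c's^{\delta'}}$ for some $c',\delta'>0$. Both $e^{-\eta}$ and $e^{-\eta_v}$ have total integral one, and their integrals beyond $v_0/v$ are $o(B(v))$. Integrating \eqref{eq:mvt}, with \eqref{eq:potter} for domination, therefore gives
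\[
\frac{t_v}{B(v)}\to-\bar g,\qquad\bar g=\int_0^\infty g_\rho w\Big/\int_0^\infty w.
\]
Integrating \eqref{eq:mvt} over $(0,1)$ instead gives
\begin{equation}\label{eq:bias}
\frac{\lambda(v)-\lambda_0}{B(v)}\to\lambda_1:=\int_0^1(\bar g-g_\rho)\,w.
\end{equation}
We have $\lambda_1>0$ because $g_\rho$ is strictly increasing.

Suppose that $\sqrt m\,|B(m/n)|\to b\in(0,\infty]$ along a subsequence. Then $m\to\infty$. If $b=\infty$, Chebyshev's inequality with \eqref{eq:count}, \eqref{eq:countlimit} and \eqref{eq:bias} separates $N_n$ from $N$, so $d_n(m)\to1$. If $b<\infty$, the variables $(N_n-m\lambda_0)/\sqrt m$ and $(N-m\lambda_0)/\sqrt m$ are bounded in $L^2$, while the distance between their means tends to $\lambda_1b>0$. By uniform integrability, $d_n(m)$ cannot tend to zero.
\end{proof}

\begin{ex}
Let $F$ be the gamma distribution of shape $a$ and rate $1$. Then
\[
\Gamma(a+1)F(x)=x^a\Bigl(1-\frac{ax}{a+1}+O(x^2)\Bigr).
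\]
With $z=(\Gamma(a+1)v)^{1/a}$, inversion gives $Q(v)=z(1+z/(a+1)+O(z^2))$. So \eqref{eq:second} holds with $\rho=1/a$ and $B(v)$ proportional to $v^{1/a}$. Hence $d_n(m)\to0$ if and only if $m=o(n^{2/(a+2)})$. For exponential terms the threshold is $n^{2/3}$. Uniform terms on $(0,1)$ have the same limit permutation, but their threshold is $n/\log n$ by Proposition~\ref{prop:power}.
\end{ex}

\section{Summary}
For an arbitrary distribution on $(0,\infty)$, Theorems~\ref{thm:ranks} and~\ref{thm:types} decide whether the ranks and the values at the end of an i.i.d.\ size-biased permutation converge, and identify the limits. The Poisson coupling of Pitman and Tran holds precisely under regular variation at zero with a positive finite exponent. Under the second-order condition \eqref{eq:second}, Theorem~\ref{thm:range} gives the exact number of ranks that it describes in total variation.

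Proposition~\ref{prop:bit} shows that convergence of one well-chosen probability implies convergence of the whole permutation. We do not know whether $\P(J_{n1}=1)$, the probability that the smallest term is picked last, has the same property. Lemma~\ref{lem:infinite} proves this when its limit is zero.

\end{document}
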